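\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=30mm,bottom=30mm,inner=20mm,outer=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\R}{\mathbb R}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\ma}{\measuredangle}
\newcommand{\cma}{\tilde{\measuredangle}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}

\title{Ptolemy beyond smooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

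\begin{document}
\maketitle

\begin{abstract}
We prove that a globally hyperbolic Lorentzian length space has timelike curvature globally bounded above by $K\in\R$ if and only if it satisfies a $K$-Ptolemy inequality and angles exist in it. The smooth case with $K=0$ is due to Rott, Xu and Zanardini. For continuous Lorentzian metrics no assumption on angles is needed. We also show that the inequality forces a Finsler spacetime to be Lorentzian, under a H\"older condition with sharp exponent.
\end{abstract}
\tableofcontents

\section{Introduction}

A metric space is called Ptolemaic if, like the Euclidean plane, it satisfies
\[
d(x,z)\,d(y,w)\leq d(x,y)\,d(z,w)+d(x,w)\,d(y,z)
\]
for all quadruples of points. By a theorem of Schoenberg \cite{Sch52}, a Ptolemaic norm comes from an inner product. A complete Riemannian manifold is Ptolemaic exactly when it is CAT(0), and a Ptolemaic Finsler manifold is Riemannian \cite{Kay63,BFW09}. For general geodesic spaces the inequality does not imply a curvature bound, but Foertsch, Lytchak and Schroeder \cite{FLS07} proved that together with Busemann convexity it characterises CAT(0) spaces. There is also a version for CAT($\kappa$) spaces, in which distances are replaced by the corresponding chords of the model space, see \cite{MS12,GM21}.

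The Lorentzian inequality was introduced by Rott, Xu and Zanardini \cite{RXZ26}. Their main theorem states that on smooth globally hyperbolic spacetimes it is equivalent to global non-positive timelike curvature. The proof uses the curvature tensor, the extendibility of geodesics and the globalisation theorem of \cite{EG25}. They also suggest that the inequality should distinguish Lorentzian from Finsler spacetimes \cite[Section 3.1]{RXZ26}.

We extend their theorem to all curvature bounds and to non-smooth spaces. Write $\ell$ for the time separation, and let $\ell_K$ be $\frac{2}{\sqrt K}\sin\frac{\sqrt K\ell}{2}$, $\ell$ or $\frac{2}{\sqrt{-K}}\sinh\frac{\sqrt{-K}\ell}{2}$, according to whether $K$ is positive, zero or negative. We call a space $K$-Ptolemaic if
\begin{equation}\label{eq:P}
\ell_K(x,z)\,\ell_K(y,w)\geq \ell_K(x,y)\,\ell_K(z,w)+\ell_K(x,w)\,\ell_K(y,z)
\end{equation}
for all $x\leq y\leq z\leq w$, subject to $\ell(x,w)<\pi/\sqrt K$ if $K>0$. For $K=0$ this is the definition in \cite{RXZ26}. Our main result is the following.

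\begin{theorem}\label{thm:A}
Let $K\in\R$. A globally hyperbolic Lorentzian length space has timelike curvature globally bounded above by $K$ if and only if it is $K$-Ptolemaic and angles exist in it.
\end{theorem}

Angles exist in every smooth globally hyperbolic spacetime \cite{BS23}, so this contains \cite[Theorem 1.1]{RXZ26}. The full statement, Theorem \ref{thm:main}, does not require global hyperbolicity, and for $K<0$ it requires no compactness at all. On manifolds we can remove the assumption on angles, even if the metric is only continuous, and we can allow Finsler structures.

\begin{theorem}\label{thm:B}
Let $K\in\R$ and let $(M,F)$ be a strongly causal continuous Finsler spacetime in which $\ell$ is finite and continuous and timelike related points are joined by maximising geodesics. Assume that each norm $F_p$ is locally H\"older continuous of every exponent less than $\frac12$. Then $M$ is $K$-Ptolemaic if and only if $F$ is induced by a continuous Lorentzian metric and $M$ has timelike curvature globally bounded above by $K$.
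\end{theorem}

The H\"older condition holds whenever $F_p^2$ is locally Lipschitz. This covers all continuous Lorentzian metrics and all Finsler Lagrangians that are smooth up to the light cone, and it confirms the suggestion of \cite{RXZ26} for this class.

Neither the existence of angles nor the H\"older condition can be omitted. For every $\gamma\in(0,\frac12)$ we exhibit a $\gamma$-H\"older norm on Minkowski space which is Ptolemaic and Busemann concave, but has no timelike curvature bound (Proposition \ref{prop:example}). Thus the theorems of Schoenberg and of Foertsch--Lytchak--Schroeder both fail in Lorentzian signature when transcribed literally.

The idea behind both theorems is to let two of the four points in \eqref{eq:P} approach the vertex of a hinge. The terms of order zero cancel, and the terms of order one give hinge comparison. This requires a first variation formula. Such a formula is known in the presence of an upper curvature bound \cite{BBCGRR26}, whereas here it has to be extracted from \eqref{eq:P}. No globalisation theorem is used. For a different four-point description of upper curvature bounds, by means of comparison configurations, see \cite{BR25}.

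\section{Preliminaries}

In this section we fix our conventions. We refer to \cite{KS18,BS23,BKR24} for background. Signs are as in \cite{RXZ26}: the signature is $(+,-,\dots,-)$ and de Sitter space has curvature $-1$. The model plane of curvature $K$ is $\lm K$, and $D_K=\pi/\sqrt K$ if $K>0$, while $D_K=\infty$ otherwise.

A Lorentzian pre-length space is a metric space $(X,\mathsf d)$ with a preorder $\leq$, a transitive relation ${\ll}\subseteq{\leq}$ and a lower semicontinuous function $\ell:X\times X\to[0,\infty]$, such that $\{\ell>0\}={\ll}$ and $\ell(x,z)\geq\ell(x,y)+\ell(y,z)$ for $x\leq y\leq z$. In particular $\ll$ is open. We use the usual notation $I^\pm(x)$, $J^\pm(x)$, $I(x,y)$ and $J(x,y)$. A \emph{geodesic} is always maximising, that is, it is a continuous causal curve along which $\ell$ is additive. It is future-directed unless stated otherwise.

\begin{definition}[Triangle comparison]\label{def:cba}
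A Lorentzian pre-length space $X$ has timelike curvature globally bounded above by $K$ if:
\begin{enumerate}[label=(\roman*)]
\item the set $\{\ell<D_K\}$ is open in $X\times X$ and $\ell$ is continuous on it;
\item any $x,y$ with $0<\ell(x,y)<D_K$ are joined by a geodesic;
\item for every geodesic triangle with vertices $x\ll y\ll z$ and $\ell(x,z)<D_K$, and all points $p,q$ on its sides, the corresponding points of the comparison triangle in $\lm K$ satisfy $\ell(p,q)\geq\ell(\bar p,\bar q)$.
\end{enumerate}
It has a local upper curvature bound if it is covered by open sets with these properties. Lower bounds are defined by reversing the inequality in (iii).
\end{definition}

By \cite[Proposition 3.3]{BKR24}, it suffices to check (iii) when one of $p,q$ is a vertex and the other lies on the opposite side. Note also that, by lower semicontinuity and (i), we have $\ell(x_n,y_n)\to\ell(x,y)$ whenever $x_n\to x$, $y_n\to y$ and $\limsup\ell(x_n,y_n)<D_K$.

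\begin{definition}[Admissible spaces]
A Lorentzian pre-length space is $K$-admissible if it satisfies (i) and (ii) of Definition \ref{def:cba} and the following causality conditions. It is chronological. It is distinguishing, i.e.\ each of $I^+(x)$ and $I^-(x)$ determines $x$. Each of $I^+(x)$ and $I^-(x)$, if non-empty, contains $x$ in its closure.
\end{definition}

\begin{remark}[Globally hyperbolic spaces are admissible]\label{rem:gh}
Suppose that every point $x$ has a base of causally convex neighbourhoods and lies in the closures of $I^\pm(x)$. Then $X$ is distinguishing. Indeed, let $I^+(x)=I^+(y)$, let $U$ be a causally convex neighbourhood of $x$ and let $z\in U\cap I^+(x)$. Points of $I^+(y)$ close to $y$ lie in $I(x,z)\subseteq U$, so $y\in\overline U$. Hence $y=x$.

A globally hyperbolic Lorentzian length space is strongly causal and geodesic, and $\ell$ is finite and continuous \cite[Theorems 3.26, 3.28 and 3.30]{KS18}. It is therefore $K$-admissible for every $K$, and it is locally compact. In \cite{KS18} causal curves are locally Lipschitz. This makes no difference here: such curves in $J(x,y)$ have uniformly bounded $\mathsf d$-length, so continuous geodesics from $x$ to $y$ are rectifiable.
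\hfill$\blacksquare$
\end{remark}

Next we put the law of cosines in a convenient form. Let $\sn$ solve $\sn''+K\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\cn=\sn'$. For $0\leq r<D_K$ set
\[
\chi(r):=2\sn(r/2),\qquad \hat r:=\chi(r)/\chi'(r).
\]
Both functions are strictly increasing, $\ell_K=\chi\circ\ell$, $(\chi^2)'=2\sn$, and
\begin{equation}\label{eq:add}
\chi(a\pm b)=\chi'(a)\chi'(b)(\hat a\pm\hat b).
\end{equation}
For $K=0$ we simply have $\chi(r)=\hat r=r$. Define
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(a,b,k)&:=\chi'(a)^2\chi'(b)^2\bigl(\hat a^2+\hat b^2-2k\hat a\hat b\bigr)\\
&\phantom{:}=\chi(a)^2+\cn(a)\chi(b)^2-2k\sn(a)\sn(b).
\end{aligned}
\end{equation}
If two sides of lengths $a,b$ of a timelike triangle in $\lm K$ enclose the hyperbolic angle $\omega$, then by \cite[Lemma 2.4]{BS23} the length $c$ of the third side is given by
\begin{equation}\label{eq:loc}
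\chi(c)^2=Q(a,b,\pm\cosh\omega),
\end{equation}
with the sign $+$ at the earliest and the latest vertex, and $-$ at the middle one. For three pairwise timelike related points of $X$, we write $\cma^K_p(y,z)$ for the angle at $\bar p$ of their comparison triangle in $\lm K$.

\begin{definition}[Existence of angles]
Let $\alpha,\beta$ be geodesics issuing from $p$, parametrised by proper time, and both future-directed or both past-directed. Their angle is
\[
\ma_p(\alpha,\beta):=\lim_{s,t\to0}\cma^0_p(\alpha_s,\beta_t),
\]
the limit being taken over those $s,t>0$ for which $\alpha_s$ and $\beta_t$ are timelike related. We say that angles exist in $X$ if this limit exists in $[0,\infty]$ for every such pair.
\end{definition}

\begin{remark}[Curvature bounds give angles]\label{rem:angles}
Suppose that $X$ has a local curvature bound from above or below, and that short geodesics between timelike related points contain no null segments. Then angles exist in $X$. Indeed, the comparison angles in the relevant model plane are monotone in $(s,t)$ by \cite[Theorem 4.13]{BS23}, and their limit does not depend on the model plane by \cite[Proposition 2.14]{BS23}.
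\hfill$\blacksquare$
\end{remark}

Finally, we describe the manifolds of Theorem \ref{thm:B}. All dimensions are finite and at least two.

\begin{definition}[Hyperbolic norms and continuous Finsler spacetimes]
A hyperbolic norm on a vector space $V$ is a continuous, positively $1$-homogeneous function $F:V\to[0,\infty)$ such that $\Omega:=\{F>0\}$ is non-empty and convex, $C:=\overline\Omega$ contains no line, and $F$ is concave on $C$. It is Lorentzian if $\Omega$ is a time cone of a Lorentzian scalar product $g$ and $F(v)^2=g(v,v)$ on $\Omega$.

A continuous Finsler spacetime is a smooth manifold $M$ with a continuous function $F$ on $TM$ such that every $F_p:=F|_{T_pM}$ is a hyperbolic norm and the union of the cones $C_p$ is closed in $TM$.
\end{definition}

In such a spacetime, $x\leq y$ means that some Lipschitz curve $\gamma$ from $x$ to $y$ has $\dot\gamma_t\in C_{\gamma_t}$ almost everywhere. The number $\ell(x,y)$ is the supremum of $\int F(\dot\gamma_t)\,dt$ over these curves, or zero if there are none, and $x\ll y$ means $\ell(x,y)>0$. We call $M$ strongly causal if every point has a base of causally convex neighbourhoods. If in addition $\ell$ is lower semicontinuous, then by Remark \ref{rem:gh} the space $M$ is $K$-admissible as soon as (i) and (ii) of Definition \ref{def:cba} hold.

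\section{The $K$-Ptolemy inequality}

In this section we show that an upper curvature bound implies \eqref{eq:P}. We then collect the consequences of \eqref{eq:P} that are shared by the proofs of both converse statements.

\subsection{Upper curvature bounds and the inequality}

\begin{definition}[The $K$-Ptolemy inequality]
A Lorentzian pre-length space is $K$-Ptolemaic if \eqref{eq:P} holds for all $x\leq y\leq z\leq w$ with $\ell(x,w)<D_K$. It is Ptolemaic if it is $0$-Ptolemaic.
\end{definition}

This condition is invariant under time reversal. Minkowski space is Ptolemaic by \cite[Lemma 3.11]{RXZ26}. The next proof follows the gluing argument given for $K=0$ in \cite[Proposition 4.1]{RXZ26}, combined with a stereographic projection.

\begin{proposition}[Curvature at most $K$ implies $K$-Ptolemaic]\label{prop:easy}
A Lorentzian pre-length space with timelike curvature globally bounded above by $K$ is $K$-Ptolemaic.
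\end{proposition}

\begin{proof}
Let $x\leq y\leq z\leq w$ with $\ell(x,w)<D_K$. If $\ell(y,z)=0$, then \eqref{eq:P} follows from the reverse triangle inequality. Otherwise choose $y\ll y'\ll z'\ll z$ on a geodesic from $y$ to $z$, with $\ell(y',z')$ arbitrarily close to $\ell(y,z)$. Replacing $y,z$ by $y',z'$ does not increase the left-hand side of \eqref{eq:P} and does not decrease the first term on the right. We may therefore assume $x\ll y\ll z\ll w$.

Place comparison triangles $\Delta(\bar x,\bar y,\bar z)$ and $\Delta(\bar x,\bar z,\bar w)$ in $\lm K$ on opposite sides of their common side. For $u\in\{x,y,z,w\}$, let $r_u$ be the length of the segment between $\bar z$ and $\bar u$, and let $P_u\in T_{\bar z}\lm K$ be the vector of length $\hat r_u$ pointing along it. By \eqref{eq:loc}, we have $P_x\ll P_y\ll P_z=0\ll P_w$ in this Minkowski plane, and
\begin{equation}\label{eq:stereo}
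\ell_K(\bar u,\bar v)=\chi'(r_u)\chi'(r_v)\,\|P_v-P_u\|\qquad\text{for }u\ll v .
\end{equation}
Each of the three products in \eqref{eq:P} acquires the same factor, so $\bar x,\bar y,\bar z,\bar w$ satisfy \eqref{eq:P}. Five of their six time separations agree with those in $X$. Hence we are done if $\ell(y,w)\geq\ell(\bar y,\bar w)$.

If $\bar y\in[\bar x,\bar z]$, then $y$ lies on a geodesic from $x$ to $z$, and this inequality is triangle comparison in $\Delta(x,z,w)$. So let $\bar y\notin[\bar x,\bar z]$. For $\bar m\in[\bar x,\bar z]\cap I^+(\bar y)$, denote by $\theta_y(\bar m)$ and $\theta_w(\bar m)$ the angles which $[\bar y,\bar m]$ and $[\bar m,\bar w]$ make with $[\bar x,\bar z]$. As $\bar m$ approaches $\partial I^+(\bar y)$, the first segment becomes null, so $\theta_y\to\infty$, while $\theta_w$ stays bounded.

If $\theta_y(\bar z)\leq\theta_w(\bar z)$, there is thus a point $\bar m$ where the two angles agree, that is, $\bar m\in[\bar y,\bar w]$. Let $m$ be a corresponding point on a geodesic from $x$ to $z$. Comparison in both triangles gives
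\[
\ell(y,w)\geq\ell(y,m)+\ell(m,w)\geq\ell(\bar y,\bar m)+\ell(\bar m,\bar w)=\ell(\bar y,\bar w).
\]

If $\theta_y(\bar z)>\theta_w(\bar z)$, let $P'$ be the positive multiple of $-P_y$ of length $\hat r_w$. Then $\|P'-P_x\|\geq\|P_w-P_x\|$, and by \eqref{eq:add}
\[
\chi'(r_y)\chi'(r_w)\|P'-P_y\|=\chi(r_y+r_w)\leq\ell_K(y,w).
\]
In view of \eqref{eq:stereo}, the Ptolemy inequality for $P_x,P_y,0,P'$ now implies \eqref{eq:P}.
\end{proof}

\subsection{Regularity and slopes}

Throughout this subsection $X$ is $K$-admissible and $K$-Ptolemaic. We first exclude null segments in geodesics. Beran, Harvey and S\"amann \cite{BHS26} did so under lower curvature bounds, and the continuity argument below is of the same kind as theirs.

\begin{lemma}[No null segments]\label{lem:null}
Let $p_n\leq m_n$, $p_n\to p$ and $m_n\to m$. If $0<\ell(p,q)=\ell(m,q)<D_K$ for some $q$, then $p=m$.
\end{lemma}

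\begin{proof}
Let $\gamma:[0,1]\to X$ be a geodesic from $m$ to $q$. Assume first that $m\ll\gamma_t$ for all $t>0$. Put $W:=I^+(m)\cap J^-(q)$. If $z\leq w$ lie in $W$, then $p_n\leq m_n\ll z\leq w$ for large $n$. Passing to the limit in the reverse triangle inequality and in \eqref{eq:P}, we obtain
\[
\ell(p,z)\geq\ell(m,z)>0,\qquad \ell_K(p,z)\,\ell_K(m,w)\geq\ell_K(p,w)\,\ell_K(m,z).
\]
Thus $\rho:=\ell_K(m,\cdot)/\ell_K(p,\cdot)$ is at most $1$ on $W$ and non-decreasing with respect to $\leq$. For $t>0$ we have $\ell(p,\gamma_t)\leq\ell(p,q)-\ell(\gamma_t,q)=\ell(m,\gamma_t)$, so $\rho(\gamma_t)=1$. Every point of $W$ lies in the future of some $\gamma_t$ with $t>0$. Hence $\ell(p,\cdot)=\ell(m,\cdot)$ on $W$.

Now let $z\in I(p,q)$. Along a geodesic from $z$ to $q$, the function $\ell(m,\cdot)$ is continuous. At each point it either vanishes or equals $\ell(p,\cdot)\geq\ell(p,z)>0$. It is positive at $q$, hence also at $z$. This proves $I(p,q)=I(m,q)$. Since $p\in\overline{I^+(p)}$, every point of $I^+(p)$ lies in the future of a point of $I(p,q)$, and likewise for $m$. So $I^+(p)=I^+(m)$, and $p=m$.

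In general, let $t_0$ be the last parameter with $\ell(m,\gamma_{t_0})=0$. The case just treated, applied to the constant sequences $m\leq\gamma_{t_0}$, gives $\gamma_{t_0}=m$. We may then replace $\gamma$ by $\gamma|_{[t_0,1]}$.
\end{proof}

By the lemma and its time reverse, a geodesic of length $L\in(0,D_K)$ is constant on every interval on which it has length zero. It therefore admits a continuous parametrisation $\alpha:[0,L]\to X$ with $\ell(\alpha_s,\alpha_t)=t-s$ for $s\leq t$. From now on, geodesics have length in $(0,D_K)$ and are parametrised in this way.

\begin{lemma}[Existence of slopes]\label{lem:slope}
Let $\alpha$ be a geodesic issuing from $p$, and let $0<\ell(p,q)<D_K$.
\begin{enumerate}[label=(\roman*)]
\item The function $s\mapsto\ell(\alpha_s,q)$ is locally Lipschitz in the interior of the interval on which it is positive, and the slope
\[
k(\alpha,q):=\lim_{s\downarrow0}\frac{\ell(p,q)-\ell(\alpha_s,q)}{s}
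\]
exists and lies in $[1,\infty)$.
\item If $\beta$ is another geodesic issuing from $p$, then $k(\alpha,\beta_t)$ is non-increasing in $t$. If the angle $\ma_p(\alpha,\beta)$ exists, then $k(\alpha,\beta_t)\to\cosh\ma_p(\alpha,\beta)$ as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f(s)=\ell_K(\alpha_s,q)$. For $s_1<s_2<s_3$ with $\alpha_{s_3}\ll q$, inequality \eqref{eq:P} reads
\[
\chi(s_3-s_1)f(s_2)\geq\chi(s_2-s_1)f(s_3)+\chi(s_3-s_2)f(s_1).
\]
By \eqref{eq:add}, this says that $f(s)/\chi'(s)$ is a concave function of $\hat s$. The Lipschitz property follows, and so does the existence of the slope in $[-\infty,\infty)$. The slope is at least $1$ by the reverse triangle inequality.

(ii) Monotonicity follows from $\ell(\alpha_s,\beta_{t'})\geq\ell(\alpha_s,\beta_t)+t'-t$, valid for $t<t'$ and small $s$. For the second claim, observe that for fixed $t$
\[
\cosh\cma^0_p(\alpha_s,\beta_t)=\frac{s^2+t^2-\ell(\alpha_s,\beta_t)^2}{2st}\longrightarrow k(\alpha,\beta_t)\qquad\text{as }s\downarrow0.\qedhere
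\]
\end{proof}

The next lemma reduces the curvature bound to an estimate on slopes.

\begin{lemma}[A criterion for the curvature bound]\label{lem:criterion}
Suppose that the following holds in $X$ and in its time reverse. Whenever $\alpha:[0,L]\to X$ is a geodesic, $0<\ell(\alpha_0,q)<D_K$, and $q$ is timelike related to $\alpha_L$, we have
\begin{equation}\label{eq:S}
-\frac{d}{ds}\ell(\alpha_s,q)\leq\cosh\cma^K_{\alpha_s}(q,\alpha_L)\qquad\text{for almost every $s\in(0,L)$ with }\alpha_s\ll q.
\end{equation}
Then $X$ has timelike curvature globally bounded above by $K$.
\end{lemma}

\begin{proof}
Take $\alpha$ and $q$ as in the statement, and a comparison triangle for the three points $\alpha_0,\alpha_L,q$. We show that $\ell(\alpha_s,q)\geq\ell(\bar\alpha_s,\bar q)$ for $0<s<L$. Together with its time reverse, this covers all non-trivial comparisons between a vertex and a point of the opposite side, which suffices.

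Set
\[
\phi(s):=\ell_K(\alpha_s,q)^2,\qquad\bar\phi(s):=Q\bigl(s,\ell(\alpha_0,q),\cosh\cma^K_{\alpha_0}(q,\alpha_L)\bigr).
\]
Then $\bar\phi(0)=\phi(0)$ and $\bar\phi(L)=\chi(c)^2$, where $c$ is the length of the side between $q$ and $\alpha_L$. By \eqref{eq:Q} we have $\bar\phi''+K\bar\phi=2$, and therefore
\[
\chi(c)^2=\chi(L-s)^2+\cn(L-s)\bar\phi(s)+\sn(L-s)\bar\phi'(s).
\]
Let $k$ denote the left-hand side of \eqref{eq:S}. Wherever \eqref{eq:S} holds, \eqref{eq:loc} gives
\[
\chi(c)^2\leq Q\bigl(L-s,\ell(\alpha_s,q),k\bigr)=\chi(L-s)^2+\cn(L-s)\phi(s)+\sn(L-s)\phi'(s).
\]
Subtracting, we see that $(\phi-\bar\phi)(s)/\sn(L-s)$ has non-negative derivative almost everywhere on the interval $\{s\in(0,L):\phi(s)>0\}$. It is locally Lipschitz there by Lemma \ref{lem:slope}, and it tends to $0$ as $s\downarrow0$. So $\phi\geq\bar\phi$ on this interval.

If $\bar\alpha_s\ll\bar q$, then $\bar\phi=\ell_K(\bar\alpha_{\cdot},\bar q)^2>0$ on $[0,s]$. By continuity $\phi$ cannot reach zero on $[0,s]$, and hence $\phi(s)\geq\bar\phi(s)$. If $\bar\alpha_s\not\ll\bar q$, there is nothing to prove.
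\end{proof}

\section{Ptolemaic spaces with angles}

Here we prove Theorem \ref{thm:A}. Until the statement of Theorem \ref{thm:main}, we assume that $X$ is $K$-admissible and $K$-Ptolemaic, that angles exist in $X$, and that $X$ is locally compact or $K<0$.

\subsection{The first variation formula}

We need a weak form of continuous dependence of geodesics on their initial point.

\begin{lemma}[Limit geodesics]\label{lem:limit}
Let $L:=\ell(p,q)\in(0,D_K)$, let $p\leq p_n\ll q$ with $p_n\to p$, and let $\beta^n$ be a geodesic from $p_n$ to $q$. After passing to a subsequence, there are a geodesic $\beta$ from $p$ to $q$ and positive numbers $r_j\downarrow0$ with the following property. For each $j$ and each $t\in(r_j,L)$, we have $\beta^n_{r_j}\ll\beta_t$ for all large $n$.
\end{lemma}

\begin{proof}
Write $L_n:=\ell(p_n,q)$, so that $L_n\to L$.

Suppose first that $X$ is locally compact, and let $B$ be a compact closed ball around $p$. By Lemma \ref{lem:null},
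\begin{equation}\label{eq:trap}
x_i\to p,\quad x_i\leq y_i\in B,\quad\ell(y_i,q)\to L\qquad\Longrightarrow\qquad y_i\to p.
\end{equation}
It follows that there is $r_0\in(0,L)$ with $\beta^n([0,r_0])\subseteq B$ for all large $n$. Otherwise a subsequence of the $\beta^n$ would meet the sphere bounding $B$ at parameters tending to zero. Put $r_j=2^{-j}r_0$ and pass to a subsequence along which $\beta^n_{r_j}\to m_j\in B$ for every $j$. Then
\[
\ell(p,m_j)=r_j,\qquad\ell(m_{j+1},m_j)=r_j-r_{j+1},\qquad\ell(m_j,q)=L-r_j.
\]
Concatenate geodesics from $m_{j+1}$ to $m_j$ and from $m_0$ to $q$, and set $\beta_0=p$. This gives a map $\beta:[0,L]\to X$ with $\ell(\beta_s,\beta_t)=t-s$ for $s\leq t$, which is continuous on $(0,L]$. By \eqref{eq:trap}, $m_j\to p$, and $\beta$ cannot meet a fixed small sphere around $p$ at arbitrarily small parameters. So $\beta$ is continuous at $0$ too. Since $\beta^n_{r_j}\to\beta_{r_j}\ll\beta_t$, the claim follows.

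Suppose now that $K<0$, so that $\chi$ is strictly convex on $[0,\infty)$. We show that any geodesic $\beta$ from $p$ to $q$ will do. Let $0<r<t<L$ and assume $\beta^n_r\not\ll\beta_t$ along a subsequence. For large $n$ we have $p_n\ll\beta_t$, so there is a first $s_n\in(0,r]$ with $\ell(\beta^n_{s_n},\beta_t)=0$. We may assume $s_n\to\sigma\in[0,r]$. For $s<s_n$, put $x=\beta^n_s$ and $D=\ell(x,\beta_t)$, and let $m$ be the midpoint of a geodesic from $x$ to $\beta_t$. Applying \eqref{eq:P} to $p,x,m,\beta_t$ and to $x,m,\beta_t,q$, and using $\ell(p,x)\geq s$, we get
\[
\ell_K(p,m)\geq\frac{\chi(D/2)}{\chi(D)}\bigl(\chi(s)+\chi(t)\bigr),\qquad
\ell_K(m,q)\geq\frac{\chi(D/2)}{\chi(D)}\bigl(\chi(L_n-s)+\chi(L-t)\bigr).
\]
Moreover $\ell(p,m)+\ell(m,q)\leq L$. Let $s\uparrow s_n$, so that $D\to0$, and then let $n\to\infty$. We obtain
\[
\chi^{-1}\Bigl(\frac{\chi(\sigma)+\chi(t)}2\Bigr)+\chi^{-1}\Bigl(\frac{\chi(L-\sigma)+\chi(L-t)}2\Bigr)\leq L.
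\]
As $\sigma<t$, this contradicts the strict convexity of $\chi$.
\end{proof}

\begin{proposition}[First variation]\label{prop:fv}
Let $\alpha$ be a geodesic issuing from $p$, and let $0<\ell(p,q)<D_K$. Then
\[
k(\alpha,q)=\min_\beta\cosh\ma_p(\alpha,\beta),
\]
where $\beta$ ranges over the geodesics from $p$ to $q$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:slope}(ii), $k(\alpha,q)\leq\cosh\ma_p(\alpha,\beta)$ for every such $\beta$. For the converse, take $h_n\downarrow0$, apply Lemma \ref{lem:limit} to $p_n=\alpha_{h_n}$, and keep its notation. Put
\[
\delta_n:=L-\ell(p_n,q)=k(\alpha,q)h_n+o(h_n).
\]
Fix $r=r_j$ and $t\in(r,L)$, and let $m_n=\beta^n_r$. Then $\ell(p,m_n)\leq L-\ell(m_n,q)=r+\delta_n$. For large $n$ we may apply \eqref{eq:P} to $p\ll p_n\ll m_n\ll\beta_t$. Dropping the first term on the right, we find
\[
\chi(r+\delta_n)\,\ell_K(p_n,\beta_t)\geq\chi(r)\chi(t).
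\]
Since $(\log\chi)'(r)=1/\hat r$, the terms of first order in $h_n$ give
\[
k(\alpha,\beta_t)\leq\frac{\hat t}{\hat r}\,k(\alpha,q).
\]
The left-hand side is non-increasing in $t$. Letting $t\downarrow r$, we deduce that $k(\alpha,\beta_t)\leq k(\alpha,q)$ for all $t>r_j$, and hence for all $t>0$. Lemma \ref{lem:slope}(ii) now yields $\cosh\ma_p(\alpha,\beta)\leq k(\alpha,q)$.
\end{proof}

\subsection{Hinge comparison and geodesic uniqueness}

We do not yet know that geodesics are unique, so we first compare the infimum of the angles over all choices of sides. The quadruple in the following proof is suggested by the power of a point: in the Minkowski plane, for the optimal $\lambda$, it lies on a hyperbola and gives equality in \eqref{eq:P}.

\begin{proposition}[Comparison for the least angle]\label{prop:hinge}
Let $p\ll z\ll w$ with $\ell(p,w)<D_K$. Let $\omega$ be the infimum of $\ma_p(\alpha,\beta)$ over all geodesics $\alpha$ from $p$ to $w$ and $\beta$ from $p$ to $z$. Then $\omega\leq\cma^K_p(z,w)$.
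\end{proposition}

\begin{proof}
By Proposition \ref{prop:fv}, $\kappa:=\cosh\omega$ is finite, and $k(\alpha,z)\geq\kappa$ and $k(\beta,w)\geq\kappa$ for all $\alpha,\beta$ as in the statement. Put
\[
A=\ell(p,w),\qquad B=\ell(p,z),\qquad E=\frac{\ell_K(z,w)}{\chi'(A)\chi'(B)}>0.
\]
Fix $0<\lambda<e^{-\omega}$, and choose $\alpha,\beta$ whose angle $\omega'$ satisfies $\lambda<e^{-\omega'}$.

We claim that $\alpha_{\lambda\epsilon}\ll\beta_\epsilon$ for all small $\epsilon>0$. If this fails for some $\epsilon$, there is a first $\sigma\in(0,\lambda\epsilon]$ with $\ell(\alpha_\sigma,\beta_\epsilon)=0$. Then
\[
\lim_{s\uparrow\sigma}\cosh\cma^0_p(\alpha_s,\beta_\epsilon)=\frac{\sigma^2+\epsilon^2}{2\sigma\epsilon}\geq\frac{\lambda+\lambda^{-1}}2>\cosh\omega',
\]
which is impossible for small $\epsilon$ by the definition of the angle. This proves the claim. The same definition now gives
\[
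\ell(\alpha_{\lambda\epsilon},\beta_\epsilon)=\epsilon\sqrt{1+\lambda^2-2\lambda\cosh\omega'}+o(\epsilon).
\]

Apply \eqref{eq:P} to $\alpha_{\lambda\epsilon}\ll\beta_\epsilon\ll z\ll w$. Using the lower bounds on the two slopes, we get
\[
\chi(B-\kappa\lambda\epsilon)\,\chi(A-\kappa\epsilon)+o(\epsilon)\geq\ell_K(\alpha_{\lambda\epsilon},\beta_\epsilon)\,\ell_K(z,w)+\chi(A-\lambda\epsilon)\,\chi(B-\epsilon).
\]
The terms of order zero cancel. Compare the terms of order $\epsilon$, divide by $\chi'(A)\chi'(B)$, and let $\omega'\to\omega$. With $R(\lambda):=\sqrt{1+\lambda^2-2\lambda\kappa}$, the result is
\[
E\,R(\lambda)\leq\hat A(1-\kappa\lambda)-\hat B(\kappa-\lambda).
\]
Since $\kappa>\lambda$, the right-hand side is at most $\hat AR(\lambda)^2$ when $\lambda\hat A\leq\hat B$. Hence
\[
E\leq\hat A\,R(\lambda)\qquad\text{for }0<\lambda<\min\{e^{-\omega},\hat B/\hat A\}.
\]
As $E>0$ and $R(e^{-\omega})=0$, the minimum must be $\hat B/\hat A$. Letting $\lambda\uparrow\hat B/\hat A$ gives $E^2\leq\hat A^2+\hat B^2-2\kappa\hat A\hat B$, that is, $\ell_K(z,w)^2\leq Q(A,B,\kappa)$. By \eqref{eq:loc}, this is the assertion.
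\end{proof}

In the smooth setting, uniqueness is obtained in \cite{RXZ26} by prolonging geodesics, which is not possible here. For proper Ptolemaic metric spaces it is due to \cite{FLS07}. Our argument instead plays Proposition \ref{prop:hinge} against the concavity of the time separation.

\begin{proposition}[Geodesic uniqueness]\label{prop:unique}
If $0<\ell(x,y)<D_K$, there is exactly one geodesic from $x$ to $y$.
\end{proposition}

\begin{proof}
Let $\alpha,\gamma:[0,L]\to X$ be two such geodesics. It suffices to prove that they agree near $L$. Indeed, if $L'$ is minimal such that they agree on $[L',L]$ and $L'>0$, the same statement for their restrictions to $[0,L']$ gives a contradiction.

Let $0<s<t<L$ be such that $p:=\alpha_s\ll q:=\gamma_t$, and put $D=\ell(p,q)$. Let $\beta$ be any geodesic from $p$ to $q$. Inequality \eqref{eq:P} for $x,p,\beta_r,q$ reads
\[
\ell_K(x,\beta_r)\,\chi(D)\geq\chi(s)\chi(D-r)+\chi(t)\chi(r).
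\]
On the other hand, $\ell(x,\beta_r)\leq L-\ell(\beta_r,y)=s+k(\beta,y)r+o(r)$. The terms of order $r$ give
\[
\chi(t)-\chi(s)\chi'(D)\leq\chi'(s)\chi(D)\,k(\beta,y).
\]
By Propositions \ref{prop:fv} and \ref{prop:hinge}, the infimum of $k(\beta,y)$ over $\beta$ is at most $\cosh\cma^K_p(q,y)$. Computing this angle from \eqref{eq:loc}, we arrive at
\begin{equation}\label{eq:bigon}
\frac{\chi(t)-\chi(s)\chi'(D)}{\chi'(s)}\leq\frac{\chi(D)}{\sn(D)}\cdot\frac{\chi(D)^2+\cn(D)\chi(L-s)^2-\chi(L-t)^2}{2\sn(L-s)}.
\end{equation}

The function $r\mapsto\sn(L-r)/\chi'(r)$ has negative derivative at $r=L$. Choose $s_0\in(0,L)$ such that it is strictly decreasing on $[s_0,L]$. For $t<L$ close to $L$ we have $\alpha_{s_0}\ll\gamma_t$. Let $\sigma:=\sup\{s:\alpha_s\ll\gamma_t\}$. Then $s_0<\sigma\leq t$ and $\ell(\alpha_\sigma,\gamma_t)=0$. Letting $s\uparrow\sigma$ in \eqref{eq:bigon}, so that $D\to0$, we find
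\[
\int_\sigma^t\frac{\chi'(r)}{\chi'(\sigma)}\,dr\leq\int_\sigma^t\frac{\sn(L-r)}{\sn(L-\sigma)}\,dr.
\]
By the choice of $s_0$, this forces $\sigma=t$. So $\alpha_s\ll\gamma_t$ for all $s<t$, and therefore $I^-(\alpha_t)\subseteq I^-(\gamma_t)$. Exchanging the two geodesics gives the opposite inclusion. Hence $\alpha_t=\gamma_t$ for all $t$ close to $L$.
\end{proof}

We can now prove the main result. By Remark \ref{rem:gh}, it contains Theorem \ref{thm:A}.

\begin{theorem}[Ptolemy, angles and global curvature]\label{thm:main}
Let $K\in\R$ and let $X$ be a $K$-admissible Lorentzian pre-length space. If $K\geq0$, assume that $X$ is locally compact. Then $X$ has timelike curvature globally bounded above by $K$ if and only if $X$ is $K$-Ptolemaic and angles exist in $X$.
\end{theorem}

\begin{proof}
Assume the curvature bound. Then $X$ is $K$-Ptolemaic by Proposition \ref{prop:easy}, and angles exist by Lemma \ref{lem:null} and Remark \ref{rem:angles}.

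Conversely, let $\alpha$ and $q$ be as in Lemma \ref{lem:criterion}, and let $s\in(0,L)$ with $\alpha_s\ll q$. By Proposition \ref{prop:unique}, $\alpha':=\alpha|_{[s,L]}$ is the only geodesic from $\alpha_s$ to $\alpha_L$, and there is only one geodesic $\beta$ from $\alpha_s$ to $q$. Propositions \ref{prop:fv} and \ref{prop:hinge} thus give
\[
k(\alpha',q)=\cosh\ma_{\alpha_s}(\alpha',\beta)\leq\cosh\cma^K_{\alpha_s}(q,\alpha_L),
\]
whichever of $q$ and $\alpha_L$ comes first. This is \eqref{eq:S}. The hypotheses are invariant under time reversal, so Lemma \ref{lem:criterion} applies.
\end{proof}

Using Lemma \ref{lem:null} and Remark \ref{rem:angles} once more, we obtain a version without angles.

\begin{corollary}[Spaces with some local curvature bound]
Suppose that a globally hyperbolic Lorentzian length space has a local timelike curvature bound, from above or from below, by any constant. Then, for every $K\in\R$, it is $K$-Ptolemaic if and only if its timelike curvature is globally bounded above by $K$.
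\end{corollary}

\section{Ptolemaic Finsler spacetimes}

In this section we prove Theorem \ref{thm:B}. We begin with a single tangent space, where we also find the examples announced in the introduction.

\subsection{Rigidity of hyperbolic norms}

A hyperbolic norm $F$ defines the time separation $\ell(x,y)=F(y-x)$. We call $F$ Ptolemaic if this space is, that is, if
\begin{equation}\label{eq:Pnorm}
F(a+b)\,F(b+c)\geq F(a)\,F(c)+F(a+b+c)\,F(b)\qquad\text{for all }a,b,c\in C.
\end{equation}

\begin{proposition}[A Lorentzian Schoenberg theorem]\label{prop:schoenberg}
A Ptolemaic hyperbolic norm which is locally $\gamma$-H\"older for every $\gamma\in(0,\frac12)$ is Lorentzian.
\end{proposition}

\begin{proof}
Let $\Pi$ be a two-dimensional subspace meeting $\Omega$. Then $\Omega\cap\Pi=\{ue_1+ve_2:u,v>0\}$ for some $e_1,e_2\in C$ with $F(e_1)=F(e_2)=0$. Put
\[
\psi(\theta):=\log F(e^\theta e_1+e^{-\theta}e_2).
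\]
For $h>0$, apply \eqref{eq:Pnorm} to
\[
a=(e^{2h}-1)e^\theta e_1,\qquad b=e^\theta e_1+e^{-\theta}e_2,\qquad c=(e^{2h}-1)e^{-\theta}e_2.
\]
As $a+b+c=e^{2h}b$, we obtain $\psi(\theta+h)+\psi(\theta-h)\geq2\psi(\theta)$. So $\psi$ is convex. For $\theta\geq0$, the H\"older condition at $e_1$ gives
\[
\psi(\theta)=\theta+\log F(e_1+e^{-2\theta}e_2)\leq(1-2\gamma)|\theta|+c_\gamma,
\]
and the condition at $e_2$ gives the same bound for $\theta\leq0$. Hence all slopes of $\psi$ have absolute value at most $1-2\gamma$. Letting $\gamma\uparrow\frac12$, we see that $\psi$ is constant. In other words, $F(ue_1+ve_2)^2$ is a positive multiple of $uv$ for $u,v>0$.

It follows that $F^2$ is a polynomial of degree at most two on every segment in $\Omega$. By Lagrange interpolation in each variable, it is a polynomial on every coordinate box in $\Omega$. So it is smooth, and its third derivative vanishes. By homogeneity, $F(v)^2=g(v,v)$ on $\Omega$ for a symmetric bilinear form $g$. Fix $v\in\Omega$. We have seen that $g$ has signature $(+,-)$ on every plane containing $v$, so $g$ is negative definite on $v^\perp$, and hence Lorentzian. Finally, $\Omega$ is connected, open and relatively closed in the set of $g$-timelike vectors, so it is one of the two time cones.
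\end{proof}

The following norms are of the type introduced by Bogoslovsky \cite{Bog77}, with a timelike rather than a null preferred direction. We write $\|\cdot\|$ for the Minkowski norm and $v_0$ for the time coordinate of $v\in\R^{1,n}$, where $n\geq1$.

\begin{proposition}[Ptolemaic norms which are not Lorentzian]\label{prop:example}
For $0<b<1$, let $F_b(v)=v_0^{\,b}\,\|v\|^{1-b}$ if $v\in\R^{1,n}$ is future-directed causal, and $F_b(v)=0$ otherwise. Then $F_b$ is a Ptolemaic hyperbolic norm and is locally H\"older of exponent $\frac{1-b}2$. It makes $\R^{1,n}$ a globally hyperbolic Lorentzian length space in which angles do not exist. In particular, this space has no local timelike curvature bound, and $F_b$ is not Lorentzian.
\end{proposition}

\begin{proof}
We use H\"older's inequality for non-negative numbers in the form
\begin{equation}\label{eq:holder}
(s+s')^b(t+t')^{1-b}\geq s^bt^{1-b}+(s')^b(t')^{1-b}.
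\end{equation}
Together with the reverse triangle inequality for $\|\cdot\|$, it gives $F_b(v+w)\geq F_b(v)+F_b(w)$ on the causal cone, with strict inequality unless $v$ and $w$ are parallel. So $F_b$ is a hyperbolic norm whose geodesics are the straight causal segments. The causal relations are those of Minkowski space and $\ell$ is continuous, so we obtain a globally hyperbolic Lorentzian length space. The function $F_b^{2/(1-b)}$ is locally Lipschitz, which gives the H\"older property.

The linear function $v\mapsto v_0$ satisfies \eqref{eq:Pnorm} with equality, and $\|\cdot\|$ satisfies \eqref{eq:Pnorm}. Raise these two relations to the powers $b$ and $1-b$, multiply them, and apply \eqref{eq:holder}. The result is \eqref{eq:Pnorm} for $F_b$.

Let $v=(1,0,\dots,0)$, and let $w$ satisfy $\|w\|=1$ and $w_0=c>1$. For the geodesics $\alpha,\beta$ from the origin in the directions $v,w$, we compute
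\[
k(\alpha,\beta_t)=\frac{d(F_b)_w(v)}{F_b(v)}=b\,c^{b-1}+(1-b)\,c^{1+b},\qquad
k(\beta,\alpha_t)=\frac{d(F_b)_v(w)}{F_b(w)}=c^{1-b}.
\]
These numbers do not depend on $t$, and they differ for large $c$. By Lemma \ref{lem:slope}(ii), the angle between $\alpha$ and $\beta$ does not exist. The last assertion follows from Remark \ref{rem:angles}.
\end{proof}

\begin{remark}[Sharpness of the hypotheses]
The proposition shows that, already for $K=0$, the existence of angles cannot be removed from Theorem \ref{thm:A}. Taking $b$ small shows that no single H\"older exponent below $\frac12$ suffices in Proposition \ref{prop:schoenberg} or in Theorem \ref{thm:B}.

Moreover, $t\mapsto F_b(\beta_t-\alpha_t)$ is concave for affinely parametrised segments with $\alpha_0\leq\beta_0$ and $\alpha_1\leq\beta_1$. So these spaces are Busemann concave, cf.\ \cite{BEOR25}. In contrast with \cite[Theorem 1.3]{FLS07}, Busemann's condition therefore cannot replace the existence of angles.

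We do not know whether local compactness is necessary in Theorem \ref{thm:main} when $K\geq0$.
\hfill$\blacksquare$
\end{remark}

\subsection{Continuous spacetimes and global curvature}

Let $(M,F)$ be a strongly causal continuous Finsler spacetime. Given $p\in M$, we use a chart centred at $p$ to identify a neighbourhood of $p$ with a neighbourhood of $0$ in $T_pM$, and we denote by $|\cdot|$ the Euclidean norm of the chart.

\begin{lemma}[Blow-up of the time separation]\label{lem:blowup}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If a linear form $\xi$ is positive on $C_p\setminus\{0\}$, then $\xi(x)\leq\xi(y)$ for all $x\leq y$ close to $p$.
\item If $\epsilon_n\to0^+$, $v_n\to v$ and $w_n\to w$, then $\ell(\epsilon_nv_n,\epsilon_nw_n)/\epsilon_n\to F_p(w-v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of linear forms with $\xi>F_p$ on $C_p\setminus\{0\}$, and let $\xi\in\Xi$. As $F$ is continuous and the union of the cones is closed, $\xi\geq F_x$ on $C_x$ for all $x$ in some causally convex neighbourhood $U$ of $p$. Integrating along causal curves gives
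\begin{equation}\label{eq:calib}
0\leq\ell(x,y)\leq\xi(y-x)\qquad\text{for }x\leq y\text{ in }U.
\end{equation}
Every form as in (i) has a positive multiple in $\Xi$, so (i) follows.

The function equal to $F_p$ on $C_p$ and to $-\infty$ elsewhere is concave, positively homogeneous and upper semicontinuous. It is therefore the infimum of the linear forms above it. Since $C_p$ contains no line, the forms in $\Xi$ give the same infimum. Hence \eqref{eq:calib} shows that the upper limit in (ii) is at most $F_p(w-v)$. The lower bound is trivial if $F_p(w-v)=0$. Otherwise the straight segment from $\epsilon_nv_n$ to $\epsilon_nw_n$ is causal for large $n$, and its length is $\epsilon_nF_p(w-v)+o(\epsilon_n)$.
\end{proof}

The next result contains Theorem \ref{thm:B}. Geodesics of a continuous metric are not known in advance to enclose angles, so we verify the criterion of Lemma \ref{lem:criterion} directly, at the points where one of the two geodesics is differentiable.

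\begin{theorem}[Ptolemy and global curvature on continuous spacetimes]\label{thm:finsler}
Let $K\in\R$ and let $(M,F)$ be a strongly causal continuous Finsler spacetime which is a $K$-admissible Lorentzian pre-length space. Assume that each $F_p$ is locally $\gamma$-H\"older for every $\gamma\in(0,\frac12)$. Then $M$ is $K$-Ptolemaic if and only if it has timelike curvature globally bounded above by $K$. In this case $F$ is induced by a continuous Lorentzian metric.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{prop:easy}. So let $M$ be $K$-Ptolemaic.

\emph{Step 1: $F$ is Lorentzian.} For $a,b,c\in\Omega_p$, apply \eqref{eq:P} to $0$, $\epsilon a$, $\epsilon(a+b)$ and $\epsilon(a+b+c)$, divide by $\epsilon^2$, and let $\epsilon\downarrow0$. By Lemma \ref{lem:blowup}(ii) we obtain \eqref{eq:Pnorm} on $\Omega_p$, and by continuity on $C_p$. By Proposition \ref{prop:schoenberg}, $F_p$ comes from a Lorentzian scalar product $g_p$. Polarisation on locally constant timelike vector fields shows that $g$ is continuous. From now on we write $\langle\cdot,\cdot\rangle$ for $g_p$ and $\|\cdot\|$ for $F_p$.

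\emph{Step 2: first order estimates.} Let $\alpha$ and $q$ be as in Lemma \ref{lem:criterion}. By Lemma \ref{lem:blowup}(i), near each point of $\alpha$ there are coordinates which are monotone along $\alpha$. So $\alpha$ is differentiable almost everywhere. By Lemma \ref{lem:slope}, it suffices to prove \eqref{eq:S} at those $s\in(0,L)$ with $\alpha_s\ll q$ where both $\alpha$ and $\ell(\alpha_\cdot,q)$ are differentiable. Fix such an $s$ and set
\[
p=\alpha_s,\quad w=\alpha_L,\quad A=\ell(p,w),\quad B=\ell(p,q),\quad a=\dot\alpha_s,\quad k=-\frac{d}{ds}\ell(\alpha_s,q).
\]
Lemma \ref{lem:blowup}(ii) gives $\|a\|=1$.

Let $v\in T_pM$. If $R$ is large and then $\epsilon$ is small, we have $\alpha_{s-R\epsilon}\ll\epsilon v\ll w$. The reverse triangle inequality gives $\ell(\epsilon v,w)\leq A+R\epsilon-\epsilon\|v+Ra\|+o(\epsilon)$. Since $\|v+Ra\|-R\to\langle a,v\rangle$ as $R\to\infty$, we conclude that
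\begin{equation}\label{eq:upper}
\ell(\epsilon v,w)\leq A-\epsilon\langle a,v\rangle+o(\epsilon).
\end{equation}

Next, let $\beta$ be a geodesic from $p$ to $q$. Choose $t_n\downarrow0$ such that, with $\epsilon_n:=|\beta_{t_n}|$, the vectors $\beta_{t_n}/\epsilon_n$ converge to some $u\neq0$. By Lemma \ref{lem:blowup}, $u\in C_p$ and $t_n/\epsilon_n\to\|u\|$. If $v_n\to v$ and $u-v\in\Omega_p$, then $\epsilon_nv_n\ll\beta_{t_n}$ for large $n$, and so
\begin{equation}\label{eq:lower}
\ell(\epsilon_nv_n,q)\geq B+\epsilon_n\bigl(\|u-v\|-\|u\|\bigr)+o(\epsilon_n).
\end{equation}
Taking $\epsilon_nv_n=\alpha_{s-\eta\epsilon_n}$, we get
\[
k\eta\geq\|u+\eta a\|-\|u\|\qquad\text{for all $\eta\in\R$ with }u+\eta a\in\Omega_p.
\]
If $u$ were null, the right-hand side would be at least $\sqrt{2\eta\langle a,u\rangle}$ for $\eta>0$, which is impossible for small $\eta$. So $u$ is timelike, and the inequality holds for small $\eta$ of either sign. With $b:=u/\|u\|$, it follows that $k=\langle a,b\rangle$.

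\emph{Step 3: the comparison.} Let $c$ be the time separation between $q$ and $w$, taken in the order in which it is positive, and put
\[
E=\frac{\chi(c)}{\chi'(A)\chi'(B)},\qquad N=\hat A\,b-\hat B\,a.
\]
Let $\|v\|=1$, and let $\eta>0$ be so small that $u-\eta v\in\Omega_p$. Set $y_n=\epsilon_n\eta v$ and $x_n=-\epsilon_n\eta v$.

If $q\ll w$, then \eqref{eq:P} for $p\ll y_n\ll q\ll w$ reads
\[
\chi(B)\,\ell_K(y_n,w)\geq\ell_K(p,y_n)\,\chi(c)+\chi(A)\,\ell_K(y_n,q).
\]
Insert \eqref{eq:upper} and \eqref{eq:lower}, and compare the terms of order $\epsilon_n$. After division by $\chi'(A)\chi'(B)$ we obtain
\[
-\eta\hat B\langle a,v\rangle\geq\eta E+\hat A\bigl(\|u-\eta v\|-\|u\|\bigr).
\]
Dividing by $\eta$ and letting $\eta\downarrow0$ gives $E\leq\langle N,v\rangle$.

If $w\ll q$, we use $x_n\ll p\ll w\ll q$ instead, noting that $\ell(x_n,q)<D_K$ for large $n$. Now \eqref{eq:P} reads
\[
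\ell_K(x_n,w)\,\chi(B)\geq\ell_K(x_n,p)\,\chi(c)+\ell_K(x_n,q)\,\chi(A),
\]
and the same computation gives $E\leq\langle-N,v\rangle$.

In either case, one of the vectors $\pm N$ has scalar product at least $E>0$ with every future-directed unit vector. That vector is therefore future-directed timelike. Choosing $v$ parallel to it, we get
\[
E^2\leq\langle N,N\rangle=\hat A^2+\hat B^2-2k\hat A\hat B.
\]
This says $\chi(c)^2\leq Q(A,B,k)$, which by \eqref{eq:loc} is \eqref{eq:S}. The same argument applies with the opposite time orientation, and Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

Globally hyperbolic spacetimes with a continuous, causally plain metric are Lorentzian length spaces \cite[Section 5.1]{KS18}, and locally Lipschitz metrics are causally plain \cite[Corollary 1.17]{CG12}. Remark \ref{rem:gh} and Theorem \ref{thm:finsler} therefore give the following.

\begin{corollary}[Globally hyperbolic spacetimes of low regularity]
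Let $K\in\R$, and let $(M,g)$ be a globally hyperbolic spacetime whose metric is locally Lipschitz or, more generally, continuous and causally plain. Then $M$ is $K$-Ptolemaic if and only if its timelike curvature is globally bounded above by $K$.
\end{corollary}

\end{document}
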